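\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{An elementary proof of almost global convergence in the Winfree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ryoo's theorem that almost every solution of the sinusoidal Winfree model converges exponentially to the stable equilibrium when the coupling strength is more than twice the largest modulus of the intrinsic frequencies. The main step is a differential inequality for a signed distance between two solutions. This one inequality shows that an oscillator lingers near $\pi$ only for a null set of data, produces the equilibrium, and gives the rate of convergence in every $\ell_p$ norm. The {\L}ojasiewicz theorem, the center-stable manifold theorem, the finiteness of the set of equilibria, and concentration of measure are not needed. The proof also covers the endpoint value of the coupling strength.
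\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Synchronization} is the tendency of interacting rhythmic units to adjust to one another. When the interaction is strong it can stop the rhythms altogether, an effect known as \emph{oscillator death}. Both effects occur in the model that Winfree \cite{Win67} proposed for biological oscillators, and the simulations of Ariaratnam and Strogatz \cite{AS01} indicate that death is the typical outcome at large coupling.

The sinusoidal \emph{Winfree model} for $N\ge1$ real phases is
\begin{equation}\label{Winfree}
\dot\theta_i=\omega_i-\kappa R(\Theta)\sin\theta_i,\qquad \theta_i(0)=\theta_i^0,\qquad i\in[N]\coloneqq\{1,\dots,N\}.
\end{equation}
Here $\Theta=(\theta_1,\dots,\theta_N)$, the vector $\Omega=(\omega_1,\dots,\omega_N)$ lists the \emph{intrinsic frequencies}, $\kappa>0$ is the \emph{coupling strength}, and
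\[
R(\Theta)\coloneqq\frac1N\sum_{j=1}^N(1+\cos\theta_j)\in[0,2]
\]
is the \emph{order parameter}. We abbreviate $R(\Theta(t))$ to $R(t)$ and write $\|\cdot\|_p$ for the $\ell_p$ norm on $\mathbb R^N$. The vector field is smooth and periodic, so its flow maps $\Phi_t$ are diffeomorphisms of both $\mathbb R^N$ and $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$.

Ha, Park, and Ryoo \cite{HPR15} found a stable equilibrium of \eqref{Winfree} and showed that it attracts a given cube $[-\alpha,\alpha]^N$, $\alpha<\pi$, once $\kappa$ is large in terms of $\alpha$ and $\|\Omega\|_\infty$. Ryoo \cite[Theorem 5]{Ryo26a} then proved that it attracts almost every point whenever $\kappa>2\|\Omega\|_\infty$. Our aim is to give a simpler proof of the latter result, which we state with the endpoint included.

\begin{theorem}\label{main}
Let $\Omega\in\mathbb R^N$ and $\kappa>0$ satisfy $\kappa\ge2\|\Omega\|_\infty$.
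\begin{enumerate}[(a)]
\item System \eqref{Winfree} has exactly one equilibrium $\Theta^\infty$ in $[-\frac\pi2,\frac\pi2]^N$, and $\Theta^\infty\in(-\frac\pi4,\frac\pi4)^N$.
\item For Lebesgue almost every $\Theta^0\in\mathbb R^N$ there are $\vec k\in\mathbb Z^N$ and $T\ge0$ such that
\[
\|\Theta(t)-\Theta^\infty-2\pi\vec k\|_p\le\|\Theta(T)-\Theta^\infty-2\pi\vec k\|_p\,e^{-\kappa(t-T)/\sqrt2},\qquad t\ge T,\quad 1\le p\le\infty.
\]
In particular, $\Theta(t)\to\Theta^\infty+2\pi\vec k$ and $\dot\Theta(t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Beyond calculus, the proof uses only Liouville's formula for the Jacobian of a flow, Fubini's theorem, and the contraction mapping principle. No earlier result on the Winfree model is assumed.

\bigskip
\noindent{\bf Roadmap.}
Section \ref{sec:gallery} states the three steps of the proof, and Section \ref{sec:history} relates them to earlier work. Sections \ref{sec:bootstrap}, \ref{sec:volume}, and \ref{sec:signed} prove one step each. Theorem \ref{main} is deduced at the end of Section \ref{sec:signed}.

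\section{Gallery of intermediate results}\label{sec:gallery}

The hypotheses of Theorem \ref{main} are in force from now on. Set
\[
a\coloneqq\frac1{\sqrt2},\qquad C_{\vec n}\coloneqq\pi\vec n+\left[-\frac\pi4,\frac\pi4\right]^N,\quad\vec n\in\mathbb Z^N.
\]
Then $|\omega_i|\le\kappa a^2$ for every $i$, and the cubes $C_{\vec n}$ are the connected components of the set where $|\cos\theta_i|\ge a$ for every $i$.

\subsection{Almost every solution settles in a cube}

\begin{proposition}[Confinement]\label{prop:trap}
Let $\Theta(t)$ solve \eqref{Winfree} with $R(0)>1$. Then
\begin{enumerate}[(a)]
\item $\inf_{t\ge0}R(t)>a$;
\item there is $\vec n\in\mathbb Z^N$ such that $\Theta(t)\in C_{\vec n}$ for all large $t$;
\item if $\Theta^0\in C_{\vec0}$, then $\Theta(t)\in C_{\vec0}$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{proposition}[The order parameter exceeds $1$]\label{prop:volume}
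For almost every $\Theta^0\in\mathbb R^N$ there is a time $t\ge0$ with $R(t)>1$.
\end{proposition}

\subsection{The dynamics inside a cube}

The coupling pulls phases together near even multiples of $\pi$ and pushes them apart near odd multiples. We therefore count the two kinds of coordinates with opposite signs.

\begin{proposition}[Signed distance inequality]\label{prop:signed}
Let $1<p<\infty$, let $\Theta(t)$ and $\Psi(t)$ be solutions of \eqref{Winfree} that stay in the same cube $C_{\vec n}$, and put
\[
Q_p(t)\coloneqq\sum_{i=1}^N(-1)^{n_i}|\theta_i(t)-\psi_i(t)|^p.
\]
Then
\begin{equation}\label{eq:signed}
\dot Q_p\le-p\kappa a\,\bigl(R(\Theta)-a\bigr)\,\|\Theta-\Psi\|_p^p.
\end{equation}
\end{proposition}

The condition $R>a$ that makes $Q_p$ decrease is exactly what Proposition \ref{prop:trap}(a) provides. To use this, define
\[
Z_{\vec n}\coloneqq\Bigl\{\Theta^0\in\mathbb R^N:\ \Theta(t)\in C_{\vec n}\text{ for all }t\ge0,\ \text{and }\inf_{t\ge0}R(t)>a\Bigr\}.
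\]

\begin{corollary}\label{cor:cubes}\leavevmode
\begin{enumerate}[(a)]
\item If $\vec n$ has an odd entry, then $Z_{\vec n}$ is a null set.
\item The cube $C_{\vec0}$ is forward invariant, and for $\Theta^0,\Psi^0\in C_{\vec0}$,
\[
\|\Phi_t(\Theta^0)-\Phi_t(\Psi^0)\|_p\le e^{-\kappa at}\|\Theta^0-\Psi^0\|_p,\qquad t\ge0,\quad1\le p\le\infty.
\]
\end{enumerate}
\end{corollary}

\section{Previous work and comparison of the proofs}\label{sec:history}

\subsection{Ryoo's proof}

The only earlier proof that we know of is the one in \cite{Ryo26a}. (The companion paper \cite{Ryo26b} concerns boundedness of solutions for more general interaction functions.) After the cases $N=1$ and $\Omega=0$ are set aside, it has six steps.
\begin{enumerate}[(1)]
\item Large deviation bounds and differential inequalities for volumes show that almost every solution reaches $R\ge1-\delta$.
\item A bootstrapping argument for $R$ shows that such a solution is bounded.
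\item The system is an analytic gradient flow, so bounded solutions converge by the {\L}ojasiewicz theorem.
\item There are finitely many equilibria modulo $2\pi$, by an analysis of a polynomial of degree $2^{N+1}$.
\item All equilibria but one are linearly unstable, and each of these attracts a null set by the center-stable manifold theorem.
\item The remaining equilibrium and the rate of convergence are taken from \cite{HPR15} for $p=1$, and from \cite{HLLLR26} for general $p$.
\end{enumerate}

We keep the idea of the first two steps. Proposition \ref{prop:trap} is Ryoo's bootstrapping argument \cite[Theorem 14]{Ryo26a} at the single parameter value $\mu=1-a$, where it takes a few lines. Proposition \ref{prop:volume} rests on his divergence computation, a method that goes back to Ha and Ryoo \cite{HR20} for the Kuramoto model and is akin to Rantzer's criterion \cite{Ran01}. We apply it directly to a forward invariant set, which makes the volume estimates unnecessary.

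The main saving is that Proposition \ref{prop:signed} replaces all of steps (3)--(6). We never examine the other equilibria, we do not need to know whether the solutions starting in the null sets $Z_{\vec n}$ converge, and no case is set aside. This confirms the suggestion in \cite[Section 3]{Ryo26a} that the theorem might be provable without the {\L}ojasiewicz theorem. On the other hand, the longer arguments of \cite{Ryo26a} yield further results, such as finite-time probability bounds and a bound on the number of equilibria, which we do not recover. We also say nothing about $\kappa<2\|\Omega\|_\infty$.

\subsection{Indefinite Lyapunov functions}

For $\vec n=\vec0$, inequality \eqref{eq:signed} is the contraction estimate of \cite{HPR15,HLLLR26}. Inserting signs is a classical device. An indefinite form that is monotone along differences of solutions is a \emph{cone condition}, as used in geometric proofs of the stable manifold theorem \cite{Zgl09}. Likewise, diagonal dominance with diagonal entries of both signs is a known source of dichotomies for linear systems \cite{Laz71,Mul84}. What we add is the observation that for \eqref{Winfree} a cone condition holds on the entire region to which the bootstrapping argument confines the solution, so that no localization near equilibria is required.

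\section{A bootstrapping argument}\label{sec:bootstrap}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Suppose that $R>a$ and $|\cos\theta_i|\le a$ at some time. Then $|\sin\theta_i|\ge a$, so $|\omega_i|\le\kappa a|\sin\theta_i|$ and
\begin{equation}\label{eq:band}
\frac{d}{dt}\cos\theta_i=\kappa R\sin^2\theta_i-\omega_i\sin\theta_i\ge\kappa(R-a)\sin^2\theta_i\ge\frac\kappa2(R-a)>0.
\end{equation}
Let $[0,T^*)$ be the maximal interval on which $R>a$. By \eqref{eq:band}, on this interval $\cos\theta_i$ cannot pass downward through any level in $[-a,a]$. Thus $\cos\theta_i(t)\ge\min\{\cos\theta_i^0,a\}$ if $\cos\theta_i^0\ge-a$, while trivially $\cos\theta_i(t)\ge-1$ if $\cos\theta_i^0<-a$. In both cases
\[
\cos\theta_i(t)\ge\cos\theta_i^0-(1-a),\qquad0\le t<T^*.
\]
Averaging over $i$ gives $R(t)\ge a+\delta$ on $[0,T^*)$, where $\delta\coloneqq R(0)-1>0$. By continuity $T^*=\infty$, which proves (a). No $\cos\theta_i$ ever passes downward through $a$, which proves (c).

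By \eqref{eq:band} again, $\cos\theta_i$ increases at rate at least $\kappa\delta/2$ while it lies in $[-a,a]$. So either it stays below $-a$ forever, or it is at least $a$ from some time on. Hence $|\cos\theta_i(t)|\ge a$ for all $i$ and all large $t$, and (b) follows by connectedness.
\end{proof}

\section{A volumetric argument}\label{sec:volume}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
By periodicity we may work on $\mathbb T^N$, whose Lebesgue measure $m$ is finite. The set
\[
E\coloneqq\{\Theta\in\mathbb T^N:R(\Phi_t(\Theta))\le1\text{ for all }t\ge0\}
\]
is closed, and $\Phi_1(E)\subset E$. The vector field $F$ of \eqref{Winfree} has $\partial F_i/\partial\theta_i=-\kappa R\cos\theta_i+\frac\kappa N\sin^2\theta_i$, so
\[
\nabla\cdot F=\kappa NR(1-R)+\frac\kappa N\sum_{i=1}^N\sin^2\theta_i.
\]
On $\{R\le1\}$ this is nonnegative, and it is positive except on the finite set $\{0,\pi\}^N$. By Liouville's formula,
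\[
\det D\Phi_1(\Theta)=\exp\int_0^1(\nabla\cdot F)(\Phi_t(\Theta))\,dt>1,\qquad\Theta\in E\setminus\{0,\pi\}^N.
\]
But $\int_E\det D\Phi_1\,dm=m(\Phi_1(E))\le m(E)$. Therefore $m(E)=0$.
\end{proof}

\section{A signed distance argument}\label{sec:signed}

\begin{proof}[Proof of Proposition \ref{prop:signed}]
The difference $u\coloneqq\Theta-\Psi$ satisfies
\[
\dot u_i=-\kappa R(\Theta)(\sin\theta_i-\sin\psi_i)-\kappa\bigl(R(\Theta)-R(\Psi)\bigr)\sin\psi_i.
\]
On the interval $\pi n_i+[-\frac\pi4,\frac\pi4]$ we have $(-1)^{n_i}\cos\ge a$ and $|\sin|\le a$. So $|\sin\psi_i|\le a$, and the mean value theorem gives
\[
(-1)^{n_i}\operatorname{sgn}(u_i)(\sin\theta_i-\sin\psi_i)\ge a|u_i|,\qquad|R(\Theta)-R(\Psi)|\le\frac aN\|u\|_1.
\]
Multiplying the equation for $\dot u_i$ by $(-1)^{n_i}\operatorname{sgn}(u_i)|u_i|^{p-1}$ and summing over $i$, we obtain
\[
\frac1p\dot Q_p\le-\kappa aR(\Theta)\|u\|_p^p+\frac{\kappa a^2}N\|u\|_1\sum_{i=1}^N|u_i|^{p-1}.
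\]
By H\"older's inequality, $\|u\|_1\le N^{1-1/p}\|u\|_p$ and $\sum_i|u_i|^{p-1}\le N^{1/p}\|u\|_p^{p-1}$. The last term is therefore at most $\kappa a^2\|u\|_p^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubes}]
(a) Let $n_i$ be odd, and suppose that two distinct points of $Z_{\vec n}$ differ only in the $i$th coordinate. The solutions $\Theta,\Psi$ starting at these points have $Q_2(0)<0$. With $c\coloneqq2\kappa a\,(\inf_{t\ge0}R(\Theta(t))-a)>0$, inequality \eqref{eq:signed} gives
\[
\dot Q_2\le-c\|\Theta-\Psi\|_2^2\le cQ_2.
\]
Hence $Q_2(t)\le Q_2(0)e^{ct}\to-\infty$, which is impossible because both solutions stay in a bounded cube. So every line parallel to the $i$th axis meets $Z_{\vec n}$ at most once. The set $Z_{\vec n}$ is Borel, being a countable union of closed sets, and it is null by Fubini's theorem.

(b) On $C_{\vec0}$ we have $R\ge1+a$, so the cube is forward invariant by Proposition \ref{prop:trap}(c). For two solutions in it, $Q_p=\|\Theta-\Psi\|_p^p$, and \eqref{eq:signed} gives $\dot Q_p\le-p\kappa aQ_p$. This proves the estimate for $1<p<\infty$. Letting $p\to1$ and $p\to\infty$ gives the other two cases.
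\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Corollary \ref{cor:cubes}(b), $\Phi_1$ is a contraction of $C_{\vec0}$, so it has a unique fixed point $\Theta^\infty$ there. For each $t\ge0$ the point $\Phi_t(\Theta^\infty)\in C_{\vec0}$ is also fixed by $\Phi_1$, and so equals $\Theta^\infty$. Thus $\Theta^\infty$ is an equilibrium. Any equilibrium in $[-\frac\pi2,\frac\pi2]^N$ has $R\ge1$ and hence $|\sin\theta_i|=|\omega_i|/(\kappa R)\le\frac12$. It therefore lies in $[-\frac\pi6,\frac\pi6]^N\subset(-\frac\pi4,\frac\pi4)^N$ and coincides with $\Theta^\infty$.

(b) By Proposition \ref{prop:volume}, almost every solution has $R>1$ at some time. Applying Proposition \ref{prop:trap} from that time, we find $T\in\mathbb N$ and $\vec n\in\mathbb Z^N$ with $\Theta(T)\in Z_{\vec n}$. Diffeomorphisms preserve null sets, so by Corollary \ref{cor:cubes}(a) the countable union
\[
\bigcup_{T\in\mathbb N}\ \bigcup_{\vec n\in\mathbb Z^N\setminus2\mathbb Z^N}\Phi_T^{-1}(Z_{\vec n})
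\]
is null. For almost every $\Theta^0$ we therefore have $\vec n=2\vec k$ with $\vec k\in\mathbb Z^N$. Then $\Theta(t)-2\pi\vec k$ is a solution that lies in $C_{\vec0}$ at time $T$, and Corollary \ref{cor:cubes}(b) with $\Psi^0=\Theta^\infty$ gives the stated estimate. Finally, $\dot\Theta(t)=F(\Theta(t))\to F(\Theta^\infty)=0$.
\end{proof}

\end{document}
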